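\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title[Disjointly homogeneous spaces: an elementary proof]{Disjointly homogeneous spaces with a prescribed fundamental function: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and let $\varphi$ be an increasing concave function equivalent to neither $1$ nor $t$. Astashkin proved that the complex interpolation space $[M,\Lambda]_{1/p}$ between the Marcinkiewicz and Lorentz spaces with fundamental function $\varphi$ is $p$-disjointly homogeneous. We give a short proof that uses no duality and no structure theory of $M$ or $\Lambda$. We show that the norm is equivalent to an $\ell_p$-sum of weighted averages of $x^*$, and a gliding hump does the rest. The same formula gives Astashkin's uniqueness and non-uniqueness theorems without their assumptions on dilation indices. It also shows that the real interpolation space $(M,\Lambda)_{1/p,p}$ is $p$-disjointly homogeneous.
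\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p<\infty$. A Banach lattice is \emph{$p$-disjointly homogeneous} ($p$-DH) if every normalized disjoint sequence in it has a subsequence equivalent to the unit vector basis of $\ell_p$. See \cite{FTT} and the survey \cite{FHT}. We consider rearrangement invariant (r.i.) spaces on $[0,1]$ with Lebesgue measure $m$. Scalars may be real or complex, and $\|\cdot\|_q$ always denotes the norm of the sequence space $\ell_q$.

Let $\varphi$ be concave and nondecreasing on $[0,1]$, with $\varphi(0)=0<\varphi(1)$, and put $\psi(t)=t/\varphi(t)$. Both functions are positive, continuous and nondecreasing on $(0,1]$. The function $\varphi$ is equivalent to neither $1$ nor $t$ exactly when
\begin{equation}\tag{H}\label{H}
\varphi(0+)=\psi(0+)=0 .
\end{equation}
Write $d_x(\lambda)=m\{|x|>\lambda\}$ and $x^*(t)=\inf\{\lambda\ge0:d_x(\lambda)\le t\}$. We use the standard formulas (see \cite[Chapter 2]{BS})
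\[
K(t,x):=\int_0^t x^*=\max_{m(E)\le t}\int_E|x|=\int_0^\infty\min(t,d_x(\lambda))\,d\lambda .
\]
The Marcinkiewicz space $M$ and the Lorentz space $\Lambda$ have the norms
\[
\|x\|_M=\sup_{0<t\le1}\frac{K(t,x)}{\psi(t)},\qquad
\|x\|_\Lambda=\int_0^1x^*\,d\varphi=\int_0^\infty\varphi(d_x(\lambda))\,d\lambda .
\]
They are the largest and the smallest r.i.\ spaces whose fundamental function $t\mapsto\|\chi_{[0,t]}\|$ is $\varphi$. Let $X_p$ be their Calder\'on product, the r.i.\ space with norm
\[
\|x\|_{X_p}=\inf\bigl\{\|y\|_\Lambda^{1/p}\|z\|_M^{1-1/p}:\ y,z\ge0,\ |x|\le y^{1/p}z^{1-1/p}\bigr\}.
\]
This is Calder\'on's description \cite{C} of $[M,\Lambda]_{1/p}$, and it is the one used in \cite{A}. (Section 3 also reproves this identification, up to equivalence of norms.) H\"older's inequality and the choice $y=z=|x|$ give $\|x\|_M\le\|x\|_{X_p}\le\|x\|_\Lambda$. So $X_p$ has fundamental function exactly $\varphi$.

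Our main aim is a simpler proof of the following theorem of Astashkin \cite[Theorem 1 and Corollary 1]{A}. References to \cite{A} are to its arXiv version of May 2014.

\begin{theorem}\label{T1}
If \eqref{H} holds, then $X_p$ is $p$-DH. Hence a $p$-DH r.i.\ space with fundamental function $\varphi$ exists if and only if \eqref{H} holds.
\end{theorem}

The ``only if'' part is immediate. If \eqref{H} fails, then $\Lambda=M$ is $L_\infty$ or $L_1$, where normalized disjoint sequences span $c_0$ or $\ell_1$. \emph{From now on we assume \eqref{H}.} Our proof also yields the next two theorems.

\begin{theorem}\label{T2}
Up to equivalence of norms, $X_p$ is the only $p$-DH r.i.\ interpolation space for the couple $(M,\Lambda)$. It coincides with the real interpolation space $(M,\Lambda)_{1/p,p}$. If both dilation indices of $\varphi$ lie in $(0,1)$, it also coincides with the Lorentz space $\Lambda_{p,\varphi}$, which has the quasi-norm $\bigl(\int_0^1(\varphi(t)x^*(t))^p\,dt/t\bigr)^{1/p}$.
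\end{theorem}

\begin{theorem}\label{T3}
There is a $p$-DH r.i.\ space with fundamental function $\varphi$ that is not an interpolation space for $(M,\Lambda)$.
\end{theorem}

\subsection*{Previous results}
The only earlier proof of Theorem \ref{T1} known to us is that of \cite{A}. Its upper $\ell_p$-estimate rests on theorems of Figiel, Johnson and Tzafriri \cite{FJT} and Tokarev \cite{T}, which extract $\ell_1$- and $c_0$-subsequences from disjoint sequences in $\Lambda$ and $M$. (The $c_0$ statement holds in the closure of $L_\infty$ in $M$ but can fail in $M$ itself \cite[\S2]{FHT}, so an approximation step is needed as well.) Its lower estimate applies the upper one in the K\"othe dual. That dual is computed from Lozanovskii's duality theorem \cite{Loz} and the duality of Lorentz and Marcinkiewicz spaces.

Theorem \ref{T2} was known when both dilation indices lie in $(0,1)$ \cite[Theorem 2 and \S5]{A}. That proof uses Brudnyi's reiteration theorem and a theorem on cones of step functions. Whether $(M,\Lambda)_{1/p,p}$ is $p$-DH under \eqref{H} alone is left open in \cite[\S5]{A}. The later results of \cite{A2} require a strict embedding of the two endpoint spaces, which $\Lambda\subset M$ is not. Theorem \ref{T3} was known when the upper dilation index is less than $1$ \cite[Theorem 3]{A}, by a transfer from a special Orlicz space that takes several pages.

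\subsection*{What is new}
Section 2 is a complete proof of Theorem \ref{T1} that uses none of these tools. It needs only geometric series, the inequalities of H\"older and Jensen, and one gliding hump in $\ell_p$, which gives the upper and lower estimates together. Sections 3 and 4 are not needed for Theorem \ref{T1}. They remove the index assumptions from the other two theorems and settle the question about the real method. We have not found these extensions in the literature.

The ingredients are classical. The points $t_k$ below form a discretizing sequence of the kind introduced by Oskolkov and used by Janson \cite{J} and by Brudnyi and Krugljak \cite{BK}; see also \cite{GP}. The norm $\|Sx\|_p$ comes from Janson's form of the real method, applied to $(L_1,L_\infty)$. Step 3 is a concrete instance of the $K$--$J$ equivalence and reiteration arguments of that theory, and we claim no priority for the norm formula itself. The gliding hump is the one behind Levy's theorem \cite{L}, in the lattice form that appears in \cite[Proposition 2]{A2}.

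\section{Proof of Theorem \ref{T1}}

\subsection*{Step 1: sampling}
By \eqref{H} and continuity, we can choose successively points $1=t_0>s_0>t_1>s_1>\dots>0$ such that
\[
\psi(s_k)=\tfrac12\psi(t_k),\qquad \varphi(t_{k+1})=\tfrac12\varphi(s_k).
\]
Let $(r_k)$ be either $(t_k)$ or $(s_k)$. From $r_k$ to $r_{k+1}$, both $\varphi$ and $\psi$ drop by a factor of at least $2$. Hence $r_{k+1}\le r_k/4$, and for $0<t\le1$,
\begin{equation}\label{geo}
\sum_k\frac{\min(t,r_k)}{\psi(r_k)}\le4\varphi(t),\qquad
\sum_k\frac{\min(t,r_k)}{\varphi(r_k)}\le4\psi(t).
\end{equation}
Indeed, in the first sum the terms with $r_k\le t$ equal $\varphi(r_k)$ and add up to at most $2\varphi(t)$. The other terms equal $t/\psi(r_k)$ and add up to at most $2t/\psi(t)=2\varphi(t)$. For the second sum, exchange $\varphi$ and $\psi$.

For $x\in L_1$ define the sequence $Sx=(S_kx)_{k\ge0}$ by
\[
S_kx=\frac{K(t_k,x)}{\psi(t_k)}=\frac{\varphi(t_k)}{t_k}\int_0^{t_k}x^* .
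\]
Each $S_k$ is a lattice norm equivalent to the $L_1$-norm, and $S_kx\ge\varphi(t_k)x^*(t_k)$. Moreover,
\begin{equation}\label{ends}
\|Sx\|_\infty\le\|x\|_M\le2\|Sx\|_\infty,\qquad \|Sx\|_1\le4\|x\|_\Lambda .
\end{equation}
The first inequality is trivial. For the second, $K(t,x)/\psi(t)$ is at most $2S_kx$ on $[s_k,t_k]$ because $K(t,x)$ is nondecreasing. It is at most $2S_{k+1}x$ on $[t_{k+1},s_k]$ because $K(t,x)/t$ is nonincreasing. For the third, put $r_k=t_k$ and $t=d_x(\lambda)$ in the first inequality of \eqref{geo}, and integrate in $\lambda$.

\subsection*{Step 2: the norm $\|Sx\|_p$ is $p$-DH}
Let $(x_n)_{n\ge1}$ be disjoint with $\|Sx_n\|_p=1$, and let $0<\varepsilon<1$. The measures $\delta_n$ of the supports tend to $0$, so
\[
\|x_n\|_{L_1}=K(\delta_n,x_n)\le\psi(\delta_n)\|x_n\|_M\le2\psi(\delta_n)\to0 .
\]
Thus the unit vectors $Sx_n\in\ell_p$ tend to $0$ coordinatewise. After passing to a subsequence, we can therefore find disjoint finite sets $I_n$ of indices such that $v_n=\chi_{I_n}Sx_n$ satisfies $\|Sx_n-v_n\|_p\le\varepsilon2^{-n}$. For finitely supported scalars $a=(a_n)$ we have, coordinatewise,
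\[
\sum_n|a_n|v_n\ \le\ S\Bigl(\sum_na_nx_n\Bigr)\ \le\ \sum_n|a_n|Sx_n .
\]
The left inequality holds on each $I_j$ because $|a_jx_j|\le|\sum_na_nx_n|$. The right one is the triangle inequality. The $v_n$ are disjoint and $1-\varepsilon\le\|v_n\|_p\le1$, so taking norms gives
\[
(1-\varepsilon)\|a\|_p\le\Bigl\|S\Bigl(\sum_na_nx_n\Bigr)\Bigr\|_p\le(1+\varepsilon)\|a\|_p .
\]

This already proves the existence statement. By \eqref{ends}, the r.i.\ norm $\max(\|x\|_M,\frac14\|Sx\|_p)$ is equivalent to $\|Sx\|_p$ and lies between $\|x\|_M$ and $\|x\|_\Lambda$. So its fundamental function is $\varphi$. It has the Fatou property, and hence defines a Banach space.

\subsection*{Step 3: this space is $X_p$}
The $p$-DH property is unchanged by an equivalent lattice norm, so it remains to show that
\begin{equation}\label{norm}
\tfrac14\|Sx\|_p\le\|x\|_{X_p}\le16\|Sx\|_p\qquad(x\in L_1).
\end{equation}
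If $|x|\le y^{1/p}z^{1-1/p}$, H\"older's inequality gives $(S_kx)^p\le(S_ky)(S_kz)^{p-1}$. Summing and using \eqref{ends}, we get $\|Sx\|_p^p\le4\|y\|_\Lambda\|z\|_M^{p-1}$. This proves the left inequality.

For the right one, let $x\ne0$ and slice it at the heights $x^*(t_k)$:
\[
D_k=\{x^*(t_k)<|x|\le x^*(t_{k+1})\},\qquad b_k=2(S_kx+S_{k+1}x),\qquad u_k=\frac{|x|\chi_{D_k}}{b_k}.
\]
We have $x^*(t_0)=0$ and $m\{|x|>x^*(t_k)\}\le t_k\to0$. So the disjoint sets $D_k$ cover the support of $x$ up to a null set, and $m(D_k)\le t_k$. Thus
\begin{equation}\label{slice}
|x|=\sum_kb_ku_k,\qquad \|b\|_p\le4\|Sx\|_p .
\end{equation}
With $h_k=1/\varphi(s_k)$, the choice of the points gives
\[
\|u_k\|_{L_\infty}\le\frac{x^*(t_{k+1})}{2S_{k+1}x}\le\frac1{2\varphi(t_{k+1})}=h_k,\qquad
\|u_k\|_{L_1}\le\frac{K(t_k,x)}{2S_kx}=\frac{\psi(t_k)}2=h_ks_k .
\]
It follows that
\begin{equation}\label{adm}
\|u_k\|_\Lambda\le1\ \text{ for all }k,\qquad \Bigl\|\sum_ku_k\Bigr\|_M\le4 .
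\end{equation}
Indeed, Jensen's inequality gives
\[
\|u_k\|_\Lambda=\int_0^{h_k}\varphi(d_{u_k}(\lambda))\,d\lambda\le h_k\,\varphi\bigl(\|u_k\|_{L_1}/h_k\bigr)\le h_k\varphi(s_k)=1,
\]
and \eqref{geo} gives $K(t,\sum_ku_k)\le\sum_kh_k\min(t,s_k)\le4\psi(t)$.

Since the $u_k$ are disjoint,
\[
|x|=\Bigl(\sum_kb_k^pu_k\Bigr)^{1/p}\Bigl(\sum_ku_k\Bigr)^{1-1/p}.
\]
By \eqref{adm} and \eqref{slice}, $\|x\|_{X_p}\le4\|b\|_p\le16\|Sx\|_p$. This proves \eqref{norm} and Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}

Call a finite or infinite sequence $(u_k)$ of disjoint nonnegative functions \emph{admissible} if it satisfies \eqref{adm}. Subsequences of admissible sequences are admissible. The functions
\[
e_k=\chi_{(t_k/2,\,t_k]}/\varphi(t_k)\qquad(k\ge0)
\]
form an admissible sequence by \eqref{geo}, and $S_ke_k=\frac12$.

Given an admissible sequence $(u_j)$, indices $k_0<k_1<\cdots$ and sets $E_j$ with $m(E_j)\le t_{k_j}$, define linear maps
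\[
Ua=\sum_ja_ju_j,\qquad Lg=\Bigl(\frac1{\psi(t_{k_j})}\int_{E_j}g\Bigr)_j .
\]
By \eqref{adm}, $U$ maps $\ell_1$ into $\Lambda$ and $\ell_\infty$ into $M$. By \eqref{ends}, $L$ maps $\Lambda$ into $\ell_1$ and $M$ into $\ell_\infty$. All four norms are at most $4$.

Let $Z$ be an interpolation space for $(M,\Lambda)$. Below, $\lesssim$ hides constants that depend only on $Z$, $p$ and the equivalence constant in the lemma. Interpolating multiplication operators shows that $|g|\le|f|$ and $f\in Z$ imply $g\in Z$ and $\|g\|_Z\lesssim\|f\|_Z$. Given $f\in Z$, choose $E_j$ with $\int_{E_j}|f|=K(t_{k_j},f)$ and apply the operator $UL$ to $|f|$. This gives
\begin{equation}\label{transfer}
\Bigl\|\sum_j(S_{k_j}f)\,u_j\Bigr\|_Z\lesssim\|f\|_Z
\end{equation}
for every admissible $(u_j)$ and every increasing sequence of indices $(k_j)$.

\begin{lemma}
If some subsequence $(e_{n_j})_{j\ge0}$ is equivalent in $Z$ to the unit vector basis of $\ell_p$, then $Z=X_p$ with equivalent norms.
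\end{lemma}

\begin{proof}
Let $x\in Z$. By \eqref{transfer} with $k_j=j$ and $u_j=e_{n_j}$ for $j\le r$,
\[
\Bigl(\sum_{j\le r}(S_jx)^p\Bigr)^{1/p}\lesssim\Bigl\|\sum_{j\le r}(S_jx)e_{n_j}\Bigr\|_Z\lesssim\|x\|_Z .
\]
Letting $r\to\infty$ and using \eqref{norm}, we get $\|x\|_{X_p}\lesssim\|x\|_Z$.

Conversely, let $0\ne x\in X_p$ and write $|x|=\sum_jb_ju_j$ as in \eqref{slice}. The series $f=\sum_jb_je_{n_j}$ converges in $Z$, and $S_{n_j}f\ge b_j/2$. Hence $|x|\le2\sum_j(S_{n_j}f)u_j$. By \eqref{transfer}, $x\in Z$ and
\[
\|x\|_Z\lesssim\|f\|_Z\lesssim\|b\|_p\lesssim\|x\|_{X_p}.\qedhere
\]
\end{proof}

\subsection*{Uniqueness}
Since $\Lambda\subset Z\subset M$ and $\frac12\le\|e_k\|_M=\|e_k\|_\Lambda\le1$, the norms $\|e_k\|_Z$ are bounded above and away from $0$. So if $Z$ is $p$-DH, the lemma gives $Z=X_p$.

\subsection*{The real method}
Let $Z=(M,\Lambda)_{1/p,p}$, and recall that $(\ell_\infty,\ell_1)_{1/p,p}=\ell_p$ \cite[Theorem 5.2.1]{BL}. Take $k_j=j$, $u_j=e_j$ and $E_j=(t_j/2,t_j]$. By interpolation, $U:\ell_p\to Z$ and $L:Z\to\ell_p$ are bounded, and $LUa=a/2$. So $(e_k)$ is equivalent in $Z$ to the unit vector basis of $\ell_p$, and the lemma gives $Z=X_p$. In particular, $X_p$ is an interpolation space.

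Since $[\ell_\infty,\ell_1]_{1/p}=\ell_p$ \cite[Theorem 5.1.1]{BL}, the same argument shows that $[M,\Lambda]_{1/p}=X_p$.

\subsection*{Nontrivial indices}
Let $\mu(\lambda)=\sup\{\varphi(\lambda t)/\varphi(t):0<t\le\min(1,1/\lambda)\}$. The dilation indices of $\varphi$ are the limits of $\log\mu(\lambda)/\log\lambda$ at $0$ and at $\infty$. Suppose both lie in $(0,1)$. Then $\mu(\lambda)\to0$ as $\lambda\to0$, and $\mu(\lambda)/\lambda\to0$ as $\lambda\to\infty$. By the choice of the points,
\[
\mu(t_{k+1}/s_k)\ge\tfrac12,\qquad (s_k/t_k)\,\mu(t_k/s_k)\ge\tfrac12 .
\]
Hence $4\le t_k/t_{k+1}\le R$ for some constant $R$.

Put $c_k=\varphi(t_k)x^*(t_k)$. On $[t_{k+1},t_k]$ we have $c_k/R\le\varphi x^*\le Rc_{k+1}$, so the quasi-norm of $x$ in $\Lambda_{p,\varphi}$ is equivalent to $\|c\|_p$. Also,
\[
c_k\le S_kx\le\frac1{\psi(t_k)}\sum_{j>k}t_{j-1}x^*(t_j)\le R\sum_{j>k}\frac{\psi(t_j)}{\psi(t_k)}\,c_j\le R\sum_{i\ge1}2^{-i}c_{k+i}.
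\]
Thus $\|c\|_p\le\|Sx\|_p\le R\|c\|_p$, and \eqref{norm} gives $X_p=\Lambda_{p,\varphi}$. \qed

\section{Proof of Theorem \ref{T3}}

Partition $\{0,1,2,\dots\}$ into sets $J_1,J_2,\dots$ with $|J_n|=n$. Put $N_nx=\sum_{k\in J_n}S_kx$ and $Nx=(N_nx)_{n\ge1}$. Let $Y$ be the r.i.\ space with norm
\[
\|x\|_Y=\max\bigl(\|x\|_M,\tfrac14\|Nx\|_p\bigr).
\]
It is complete because it has the Fatou property. Since $\|Sx\|_\infty\le\|Nx\|_p\le\|Sx\|_1$, \eqref{ends} shows that $\|x\|_Y$ is equivalent to $\|Nx\|_p$ and lies between $\|x\|_M$ and $\|x\|_\Lambda$. So $Y$ has fundamental function $\varphi$.

Each $N_n$ is a lattice norm equivalent to the $L_1$-norm, and $\|x\|_M\le2\|Nx\|_p$. The gliding hump of Step 2 therefore applies verbatim with $N$ in place of $S$, and $Y$ is $p$-DH.

Finally, $f_n=\sum_{k\in J_n}e_k$ satisfies
\[
\|f_n\|_Y\ge\tfrac14N_nf_n\ge n/8,\qquad
\|f_n\|_{X_p}\le\|f_n\|_\Lambda^{1/p}\|f_n\|_M^{1-1/p}\le4n^{1/p}.
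\]
So the norms of $Y$ and $X_p$ are not equivalent. By Theorem \ref{T2}, $Y$ is not an interpolation space for $(M,\Lambda)$. \qed

\end{document}
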